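# Non-parallel cylinder packings: K. Kuperberg's conjecture and its homogeneous version

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a packing of congruent infinite cylinders, no two parallel, whose density exists and equals π/√12. This proves K. Kuperberg's conjecture of 1990 in its strong form. We also construct stationary and minimal non-parallel packings, answering questions of Benjamini, Shamov and Weiss, and we disprove a conjecture of Ismailescu and Laskawiec on large holes. Using Glazyrin's method of overlapping auxiliary regions, we show that Kuperberg's conjecture fails in the stationary and minimal settings, where the density is always below 0.73.

## 1. Introduction

A *packing* is a family of infinite circular cylinders of radius 1 in ℝ³ with disjoint interiors. It is *non-parallel* if no two axes are parallel. Let D(x,r) be the covered fraction of the ball B(x,r). The lower and upper densities, and their uniform versions, are

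$$\delta^-=\liminf_{r\to\infty}D(0,r),\qquad \delta^+=\limsup_{r\to\infty}D(0,r),$$

$$\delta_*^-=\liminf_{r\to\infty}\inf_x D(x,r),\qquad \delta_*^+=\limsup_{r\to\infty}\sup_x D(x,r).$$

Put Δ = π/√12 = 0.9068…. Bezdek and W. Kuperberg [1] proved that δ⁺ ≤ Δ for every packing. Parallel cylinders attain this bound.

### Previous results

**Kuperberg's conjecture.** K. Kuperberg [10] constructed a non-parallel packing with δ⁻ = π²/576 and conjectured that density Δ is attainable. The lower density was raised to 5/12 by Graf and Paukowitsch [7], to 1/2 by Ismailescu and Laskawiec [8], and to π/6 − ε by Eliyahu [5]. Slowing down the lattice example of [2] gives π/4 − ε, although this is not stated there. Eliyahu also attained δ⁺ = Δ, which proves the conjecture for upper density. It remained open for lower density, and hence for density as a limit.

**Large holes.** Ismailescu and Laskawiec conjectured that every non-parallel packing misses arbitrarily large balls (see [5, §1]). This would force δ⁻_* = 0.

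**Homogeneous packings.** Benjamini, Shamov and Weiss [2] asked whether there is a nontrivial minimal system of non-parallel packings, under translations or under all isometries.

They also posed the *non-colliding billiards* problem. It asks for a nonempty random set of points in the plane, moving with constant, bounded, pairwise distinct velocities, whose mutual distances are at least 1 at all times. Its law must be invariant under time evolution, and invariant and ergodic under planar translations. The isotropic version also requires rotation invariance.

### New results

**Theorem 1.**

(a) There is a non-parallel packing with δ⁻ = δ⁺ = Δ.

(b) For every ε > 0 there is a non-parallel packing with δ⁻_* > Δ − ε.

Part (a) proves Kuperberg's conjecture. Part (b) disproves the large-holes conjecture, with the optimal constant.

We give the space of packings the compact topology of local convergence of axes. A random packing is *stationary* if its law is translation invariant. Its density is the expected covered volume of a unit cube.

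**Theorem 2.**

(a) There is an almost surely nonempty, non-parallel random packing whose law is invariant under all orientation-preserving isometries and mixing under translations.

(b) The non-colliding billiards problem has a solution, including its isotropic version. All speeds can be taken in (1,2).

(c) For the translation group, and for the full isometry group, there is a minimal system consisting of nonempty non-parallel packings.

**Theorem 3.**

(a) Suppose that in a stationary packing, almost surely, no two axes at distance less than 8/3 are parallel. Then its density is less than 0.73.

(b) If a packing has δ⁺_* ≥ 0.73, then some limit of its translates contains two parallel cylinders. In particular, every member of a minimal system of non-parallel packings has δ⁺_* < 0.73.

### Method

Glazyrin [6] bounds the number of cylinders touching a ball by assigning an auxiliary region to each. His regions may overlap. He subtracts the pairwise overlaps from their total area, and controls the sum of these overlaps by planarity.

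Theorem 3 carries this scheme into space. The regions are enlarged tubes. In place of planarity, we charge each overlap to the patches that the two cylinders cut from surrounding surfaces. Such patches are disjoint, as in the argument of Braß and Wenk [4].

Theorems 1 and 2 are constructions and do not depend logically on Theorem 3. That theorem does dictate the shape of the packings in Theorem 1: they must contain neighbouring cylinders at arbitrarily small angles.

## 2. Overlapping tubes: proof of Theorem 3

For a cylinder C, let Q(C) be the coaxial solid tube of radius ρ = 4/3. Let S(C) be the coaxial surface of radius R = 5/2. Give S(C) the measure μ_C = dφ dz in cylindrical coordinates, which has mass 2π per unit length of axis.

**Lemma 4.** If C and C′ have non-parallel axes at distance d ∈ [2, 8/3), then

$$\operatorname{vol}(Q(C)\cap Q(C'))\le \frac{0.407}{2}\,\bigl(\mu_C(C')+\mu_{C'}(C)\bigr).$$

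*Proof.* Let θ be the angle between the axes. Let x be the coordinate along their common perpendicular, with the axes at x = 0 and x = d.

A plane x = const meets the two tubes in strips crossing at angle θ. The overlap volume O therefore satisfies

$$O\sin\theta=4\int_{d-\rho}^{\rho}\sqrt{(\rho-x)(x-d+\rho)}\,\sqrt{(\rho+x)(\rho+d-x)}\,dx .$$

The second root is at most ρ + d/2. The first integrates to π(2ρ − d)²/8. Hence

$$O\sin\theta\le\frac\pi4\Bigl(\frac83-d\Bigr)^2\Bigl(\frac83+d\Bigr).\tag{1}$$

By symmetry, μ_C(C′) and μ_{C′}(C) have a common value μ. Each level x ∈ (d − 1, R) contains two generators of S(C), and each meets C′ in a segment of length 2√(1 − (x − d)²)/sin θ. Put y = R − x and ℓ = 7/2 − d ≤ 3/2. Then

$$\mu\sin\theta=4\int_{d-1}^{R}\sqrt{\frac{1-(x-d)^2}{R^2-x^2}}\,dx\ \ge\ 4\int_0^\ell\sqrt{\frac{\ell-y}{y}}\sqrt{\frac{1/2+y}{5-y}}\,dy .$$

The last root is at least 0.316 + 0.29y. Indeed,

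$$\tfrac12+y-(5-y)(0.316+0.29y)^2=0.00072+y\,(0.183456-0.23722y+0.0841y^2),$$

and the quadratic on the right has negative discriminant.

The weight √((ℓ − y)/y) has integral πℓ/2 and first moment πℓ²/8. Consequently

$$\mu\sin\theta\ge\pi(0.632\,\ell+0.145\,\ell^2)\ge0.5663\,\pi\ell^2.\tag{2}$$

The function (8/3 − d)²(8/3 + d)/(4ℓ²) equals 56/243 at d = 2. It decreases on [2, 8/3), since its logarithmic derivative is

$$\frac1{8/3+d}-\frac{5/3}{(8/3-d)(7/2-d)}<0.$$

Thus (1) and (2) give O/μ ≤ 56/(243 · 0.5663) < 0.407. ∎

The factor sin θ cancels, so the estimate holds for arbitrarily small nonzero angles.

*Proof of Theorem 3(a).* The *intensity* of a stationary random measure is the expected mass of [0,1)³. Redistributing mass by a translation-equivariant rule preserves intensity. To see this, index the unit cubes by ℤ³. The expected mass sent from cube 0 to cube a equals that sent from cube −a to cube 0. Now sum over a.

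Let λ be the intensity of length on the axes. By redistribution:

- the packing has density πλ;
- the sum of the volume measures of the tubes has intensity πρ²λ;
- the measure Σ μ_C has intensity 2πλ.

Let I be the intensity of the sum, over unordered pairs, of the volume measures on Q(C) ∩ Q(C′). For every integer j ≥ 0 we have j − j(j − 1)/2 ≤ 1. Applying this to the number of tubes containing a point gives

$$\pi\rho^2\lambda-I\le1.\tag{3}$$

Only pairs at distance less than 8/3 contribute to I, and their axes are skew. For each such pair, move the overlap volume to the midpoint of the common perpendicular. Do the same with the measures of the patches S(C) ∩ C′ and S(C′) ∩ C.

On a fixed surface S(C), the patches of different cylinders are disjoint up to null sets. All patches together therefore have intensity at most 2πλ. Lemma 4 gives I ≤ 0.407πλ, and (3) yields

$$\pi\lambda\le\frac1{16/9-0.407}<0.73.\qquad∎$$

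*Proof of Theorem 3(b).* Choose balls B(x_n,r_n) with r_n → ∞ and D(x_n,r_n) → δ⁺_*. Translate the packing by −x, where x is uniformly distributed in the nth ball.

A subsequence of these random packings converges in law. The limit is stationary and is supported on limits of translates of the given packing. Its density is δ⁺_*, because the covered volume of a cube depends continuously on the packing. Apply (a). ∎

## 3. Homogeneous packings: proof of Theorem 2

Consider two lines through p and p′, with unit directions u and u′, at distance d and angle θ. Put

$$\omega=|\det(p-p',u,u')|=d\sin\theta .$$

This is a continuous function of the pair of lines. Call a family of lines *uniformly skew* if ω ≥ 4 for every pair of distinct members. Such lines are the axes of a non-parallel packing. The property is preserved by isometries and by limits.

We use the fact that

$$q_0=x_1^2+x_2^2-3x_3^2-3x_4^2$$

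has no nontrivial integer zero. At a zero, reduction modulo 3 shows that 3 divides x₁ and x₂. It then divides x₃ and x₄, and descent applies.

The use of lattices here is inspired by Kallenberg's stationary line process without parallel lines [9].

### Proof of (c)

Let Λ₀ ⊂ ℝ² × ℝ² be the lattice of pairs

$$p=(x_1+x_3\sqrt3,\ -x_2+x_4\sqrt3),\qquad v=(x_2+x_4\sqrt3,\ x_1-x_3\sqrt3),\qquad x_i\in\mathbb Z .$$

Then det(p,v) = q₀, so |det(p,v)| ≥ 1 on Λ₀ ∖ {0}.

The lattices Λ_t = {(p + tv, v) : (p,v) ∈ Λ₀}, for t ∈ ℝ, have the same property and the same covolume. Their nonzero vectors have length at least √2. By Minkowski's second theorem, their covering radii are bounded by a single constant V.

Take all lines

$$\{(p+tv,t):t\in\mathbb R\},\qquad (p,v)\in\Lambda_0,\quad |v|\le V.$$

Any two of them satisfy

$$\omega=\frac{|\det(p-p',v-v')|}{\sqrt{1+|v|^2}\sqrt{1+|v'|^2}}\ge\frac1{1+V^2}.$$

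Every point (x,t) ∈ ℝ³ lies within V of one of these lines, since Λ_t has a point within V of (x,0).

Dilate by 4(1 + V²). The resulting family is uniformly skew and meets every closed ball of a certain fixed radius. Both properties hold throughout its orbit closure, under either group. This closure is compact, so it contains a minimal closed invariant set. ∎

### Proof of (a)

On ℝ³ × ℝ³ consider the symmetric bilinear form

$$b\bigl((u,m),(u',m')\bigr)=u\cdot m'+u'\cdot m,$$

which has signature (3,3). An isotropic vector (u,m) with u ≠ 0 is a Plücker vector of the line {p : p × u = m}. For two such vectors,

$$\bigl|b\bigl((u,m),(u',m')\bigr)\bigr|=|u|\,|u'|\,\omega.\tag{4}$$

Let G be the identity component of the orthogonal group of b. A motion x ↦ Ax + a, with A ∈ SO(3), acts by

$$(u,m)\mapsto(Au,\ Am+a\times Au).$$

This embeds the motion group as a closed subgroup of G that preserves |u|.

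The form q₀ + 2x₅x₆ also has signature (3,3). Hence there is a lattice Λ ⊂ ℝ⁶ with a basis in which b(w,w) = q₀ + 2x₅x₆. The form b is integer valued on Λ.

*Any two non-proportional isotropic vectors w, w′ ∈ Λ satisfy |b(w,w′)| ≥ 1.* Otherwise they span a rational plane on which b vanishes. This plane contains a nonzero rational vector with x₅ = 0. Such a vector has q₀ = 0, so it lies on the x₆-axis. Orthogonality to it forces x₅ = 0 on the whole plane. Then w and w′ both lie on the x₆-axis, a contradiction.

For g ∈ G, let 𝓛(gΛ) be the set of lines having a Plücker vector (u,m) ∈ gΛ with 0 < |u| < 1/2. By (4), this family is uniformly skew. The map gΛ ↦ 𝓛(gΛ) commutes with motions.

Let Γ be the stabilizer of Λ in G. We use two standard theorems.

- **Borel–Harish-Chandra [3].** An arithmetic subgroup of a semisimple group has finite covolume. Thus G/Γ has a G-invariant probability measure.
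- **Moore [11].** A connected noncompact simple Lie group with finite centre acts mixingly on its quotient by a lattice. In particular, every closed noncompact subgroup acts ergodically.

Both apply, since G is a linear group locally isomorphic to SL₄(ℝ). For random gΓ, the family 𝓛(gΛ) therefore has a motion-invariant law that is mixing under translations.

It remains to prove that the family is nonempty. Let U be any nonempty open set of directions. The fifth and sixth basis vectors of Λ are isotropic and not orthogonal, so one of them has u ≠ 0. The group G contains the rotations and the maps (u,m) ↦ (tu, m/t) for t > 0. Hence, for a nonempty open set of g, the family 𝓛(gΛ) contains a line with direction in U. Containing such a line is a translation-invariant event, so by ergodicity it has probability 1. ∎

### Proof of (b)

From the random family in (a), keep the lines with direction (v,1), where 1 < |v| < 2. Almost surely there are such lines. Regard them as world lines, with the third coordinate as time.

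The velocities are distinct, and the particles are always at least 4 apart. Time evolution, planar translations and planar rotations are induced by motions that preserve the selection rule. They therefore preserve the law. Planar translations form a closed noncompact subgroup of G, so they act ergodically. ∎

## 4. Kuperberg's conjecture: proof of Theorem 1

We start with horizontal layers of parallel cylinders and cut the layers into blocks. One block at a time, we tilt and twist its cylinders and discard the later blocks that they hit. Twisting a finite bundle is an idea from [8]. Deletion at widely separated scales also appears in [5].

### 4.1 The initial packing

For k ∈ ℤ, layer k is the slab z_k ≤ z ≤ z_{k+1}, where z₀ = 0. Its thickness is M_k = z_{k+1} − z_k. Its direction is the horizontal unit vector e_k proportional to (1,σ_k,0). Let n_k be a horizontal unit normal to e_k.

Fix distinct numbers u_k ∈ (0,1] that tend to 0 as |k| → ∞. We use two choices of parameters.

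- **Case (a).** M_k = 10 + |k| and σ_k = u_k.
- **Case (b).** M_k = M and σ_k = (1 + u_k)K^{−j}, where j ∈ {0,…,m − 1} is the residue of k modulo m. Here M, m ≥ 10 are fixed integers and K = 100m².

In both cases the slopes are bounded and distinct, and none is a limit of the others. We have

$$M_l=O\bigl(1+\sqrt{|z_l|}\bigr),\qquad \inf_{l\ne k}|e_k\cdot n_l|>0\quad\text{for each }k.\tag{5}$$

The planes x·n_k ∈ M_kℤ cut layer k into infinite square prisms, called *blocks*. In the square cross-section of each block, take the points of a triangular lattice of spacing 2 + 1/M_k that lie at distance at least 3 from the boundary. The lines through these points in direction e_k are the *old axes*. A block has at most M_k² of them.

Let X be the union, over all layers k, of the cylinders of radius 1 − 1/M_k about the old axes. Cut each block into cubes of side M_k. These cubes tile space, and in each one X covers a fraction at least

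$$\Delta-A/M_k,\tag{6}$$

where A is an absolute constant.

### 4.2 The inductive step

Enumerate all blocks as B₁, B₂, …. At step n, do nothing if B_n has already been discarded.

Otherwise let B_n lie in layer k, and write its old axes as p + ℝe_k with p ⊥ e_k. Let ẑ be the vertical unit vector. Fix η > 0 so small that the finitely many vectors

$$w_p=\hat z+\eta\,e_k\times p$$

satisfy |w_p − ẑ| ≤ 1/(2M_k). For a small s = s_n > 0, define the *new axes*

$$L_p=\{p+t(e_k+sw_p):t\in\mathbb R\}.$$

Discard every later block that meets some L_p. The final packing consists of the unit cylinders about all new axes.

At each step we impose finitely many smallness conditions on s. Unless stated otherwise, constants may depend on B_n, on η and on the initial packing. They do not depend on s or on the layer index l.

**The result is a non-parallel packing.** The vectors w_p are distinct and perpendicular to e_k, so the lines L_p have distinct directions. None is horizontal. For p ≠ p′,

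$$(e_k+sw_p)\times(e_k+sw_{p'})=s\eta\,(p-p')+O(s^2).$$

The formula for the distance between skew lines now gives dist(L_p, L_{p′}) → |p − p′| > 2 as s → 0.

Only finitely many new axes were constructed earlier. They miss B_n, so they lie at distance at least 3 from its old axes. They are not horizontal, so they are not parallel to those axes. The distance between two lines is continuous at a non-parallel pair. Hence, for small s, every L_p is non-parallel to each earlier new axis and lies at distance greater than 2 from it.

**No block of layer k is discarded at step n.** While L_p is in layer k we have |st| ≤ 2M_k. Its displacement in direction n_k is then at most 1, so it cannot reach the side walls of B_n.

**Discarded blocks are far away.** There are constants c_n, C_n > 0 such that, for small s, every point x of a block in layer l discarded at step n satisfies

$$c_n\frac{1+|z_l|}{s}\le|x\cdot n_l|\le C_n\frac{1+|z_l|}{s}.\tag{7}$$

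To prove this, let q = p + t(e_k + sw_p) be a point of that block. Since l ≠ k, the height difference between q and p is at least 3. By (5), it is comparable to 1 + |z_l|. Thus |t| is comparable to (1 + |z_l|)/s.

Again by (5), for small s the quantity |(e_k + sw_p)·n_l| is bounded above and bounded away from zero. Finally,

$$|x\cdot n_l-t(e_k+sw_p)\cdot n_l|\le|p|+M_l=O(1+|z_l|).$$

These estimates prove (7).

**The waste.** Put T_n = 1/(2M_k s), and call {x ∈ B_n : |x·e_k| > T_n} the *tail* of B_n. For |t| ≤ T_n the displacement |stw_p| is at most 1/M_k. So the new cylinders cover X ∩ B_n outside the tail.

Let W_n be the union of this tail and the blocks discarded at step n. If step n was skipped, put W_n = ∅. With W = ⋃ W_n,

$$\text{the final packing covers }X\setminus W.\tag{8}$$

### 4.3 Proof of Theorem 1(a)

For large r, the cubes meeting B(0,r) have side O(√r). The layers of thickness below any fixed bound occupy volume O(r²) in this ball. By (6), X has lower density at least Δ. We show that W has density zero.

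By (7) and (5), a point of B(0,r) in a block discarded at step n has height O(sr) in absolute value. Such points occupy volume O(sr³).

The tail misses B(0,r) if r ≤ T_n. Otherwise it occupies volume at most 2rM_k², which is O(s²r³). We can therefore choose s_n so small that

$$\operatorname{vol}(W_n\cap B(0,r))\le2^{-n}r^3\qquad\text{for all }r>0.\tag{9}$$

Now fix n, and allow constants to depend on s_n. Each L_p crosses layer l in a segment of length O(M_l). The blocks discarded from that layer at step n thus have total width O(M_l). For layers meeting B(0,r), this is O(√r). Hence

$$\operatorname{vol}(W_n\cap B(0,r))=O(r^{5/2})\qquad(r\to\infty).$$

By (9) and dominated convergence, vol(W ∩ B(0,r)) = o(r³). Then (8) gives δ⁻ ≥ Δ, while δ⁺ ≤ Δ by [1]. ∎

### 4.4 Proof of Theorem 1(b)

A *window* is a set of m consecutive layers.

**Claim.** If the s_n are chosen small enough, then for almost every point x of the plane z = 0, the vertical line through x meets W in positive length in at most 6M² + 1 layers of each window.

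*Proof.* We ignore the null set of points x lying in the plane of a side wall.

*Tails affect at most one layer.* The slopes of the layers in a window lie in different members of a fixed finite family of disjoint intervals [K^{−j}, 2K^{−j}]. Hence there is γ = γ(m) > 0 such that at most one layer l in each window satisfies

$$|x\cdot n_l|<\gamma|x|.$$

Call that layer *exceptional*.

On B_n the quantity |x·n_k| is bounded, whereas T_n → ∞ as s_n → 0. Take s_n small enough. Then the vertical line through x can meet the tail of B_n only if the layer of B_n is exceptional.

*Only one step affects the other layers.* Suppose that the block over x in a non-exceptional layer l is discarded at step n. By (7),

$$\frac{c_n}{s_n}\le\frac{|x|}{1+|z_l|}\le\frac{C_n}{\gamma s_n}.$$

Within a window, 1 + |z_l| varies by a factor of at most 1 + mM. Choose s_n so that

$$\frac{c_n}{s_n}>(1+mM)\frac{C_{n'}}{\gamma s_{n'}}$$

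for every earlier step n′ that was carried out. Then all discarded blocks over x in the non-exceptional layers of a window come from a single step.

*Each new axis affects at most six of these layers.* Suppose that one line L_p meets the blocks over x in seven layers of a window, all different from its own layer k. Choose four pairwise non-adjacent layers l₁,…,l₄ among them. Choose a point q_i of L_p in each of the four blocks.

The height differences between the q_i lie between M and mM. Let L̄ be the horizontal projection of L_p, and let H be the horizontal distance that L_p travels per unit height. The projected points q̄_i have mutual distances between HM and HmM. Also H → ∞ as s → 0.

The point q̄_i lies within M of the line x + ℝe_{l_i}. By (5), for small s this line crosses L̄ at an angle bounded away from zero. The crossing point y_i therefore satisfies |y_i − q̄_i| = O(1), uniformly in x and in the window. For small s it follows that

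$$HM/2\le|y_i-y_j|\le2HmM\qquad(i\ne j).$$

In particular, the y_i are distinct and x ∉ L̄.

Number the four layers so that their slopes satisfy τ₁ > τ₂ > τ₃ > τ₄ > 0. The four lines x + ℝe_{l_i} are concurrent, so invariance of the cross-ratio gives

$$\frac1{16m^2}\le\frac{|y_1-y_2|\,|y_3-y_4|}{|y_1-y_3|\,|y_2-y_4|}
=\frac{(\tau_1-\tau_2)(\tau_3-\tau_4)}{(\tau_1-\tau_3)(\tau_2-\tau_4)}
\le\frac{\tau_3}{\tau_2}\le\frac2K=\frac1{50m^2}.$$

This is a contradiction. A step creates at most M² new axes, so the claim follows. ∎

Integrating along vertical lines shows that W occupies at most a fraction (6M² + 1)/m + O(1/r) of any ball of radius r, uniformly in its centre. By (6) and (8),

$$\delta_*^-\ge\Delta-\frac AM-\frac{6M^2+1}{m}.$$

Choose M large, and then m large. ∎

## 5. Questions left open

We have not determined the largest density of a stationary non-parallel packing. Theorems 2 and 3 place it strictly between 0 and 0.73. We do not know whether the supremum in Theorem 1(b) is attained. The classification of all minimal systems, also requested in [2], is not addressed here.
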